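\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{quest}[prop]{Question}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\Q{\mathbb{Q}}
\newcommand*\R{\mathbb{R}}
\newcommand*\C{\mathbb{C}}
\newcommand*\T{\mathcal{T}}
\newcommand*\saw[1]{(\!(#1)\!)}

\begin{document}
\title{\large{\textbf{WALL GROUPS, NONNEGATIVELY CURVED 5-MANIFOLDS\\ AND SOULS OF CODIMENSION TWO}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\geq 3$ be odd and let $M$ be the quotient of $S^3\times S^3$ by a free linear action of $S^1\times\Z/r$. We prove that every manifold obtained from $M$ by the action of the Wall group $L^s_6(\Z/r)$ is again such a quotient, and so has a metric of nonnegative sectional curvature. This answers a question of S.~Ottenburger for these manifolds, which include the circle bundles over $S^2\times S^2$ for which it was raised. If $r$ is coprime to six, the whole simple tangential homotopy type of $M$ consists of nonnegatively curved manifolds. The orbit of $M$, which is parametrised by a lattice of rank $(r-1)/2$, is realised by souls of codimension two in a single open manifold, and for $r=3$ we determine all souls of that manifold. The proof expresses $\rho$-invariants as winding numbers of modular units.
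\end{abstract}

\section{Introduction}

Let $L^{a,b}$ be the principal circle bundle over $S^2\times S^2$ with first Chern class $(a,b)$. In \cite{Ot-11a,Ot-11b} Ottenburger found infinite sequences of pairwise non-homeomorphic manifolds $L^{a,b}$ which differ by the action of the Wall group $L^s_6(\Z/r)$, $r=\gcd(a,b)$, and he realised them as souls of codimension two. He then asked whether this action preserves the existence of a metric of nonnegative sectional curvature \cite[Question 20]{Ot-11b}. His examples cover only a thin part of an orbit. Their $\rho$-invariants lie on finitely many lines \cite[(7)]{Ot-11b}, whereas those of an orbit fill a translate of a lattice of rank $(r-1)/2$. In this work we construct nonnegatively curved metrics on the entire orbit.

Throughout, $r\geq3$ is odd and $d=(r-1)/2$. Let $\T_r$ be the class of manifolds $(S^3\times S^3)/\Gamma$, where $S^3\times S^3\subset\C^2\times\C^2$ and $\Gamma\cong S^1\times\Z/r$ is a subgroup of the diagonal torus $T^4$ which acts freely. These are closed 5-manifolds with fundamental group $\Z/r$, and they have nonnegative sectional curvature by O'Neill's formula. The class contains every $L^{a,b}$ with $\gcd(a,b)=r$, in particular the product $L^3_r\times S^2$ of the standard lens space with $S^2$. For $\theta\in L^s_6(\Z/r)$ we write $\theta\cdot M$ for the far end of a normal bordism with surgery obstruction $\theta$ from the identity of $M$ to a simple homotopy equivalence \cite[Ch.~10]{W-99}.

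\begin{thm}\label{main}
Let $M\in\T_r$ and $\theta\in L_6^s(\Z/r)$. Then $\theta\cdot M$ is diffeomorphic to a manifold in $\T_r$. In particular it admits a metric of nonnegative sectional curvature.
\end{thm}

If $r$ is not divisible by three, surgery can be removed from the statement.

\begin{thm}\label{tang}
Let $r$ be coprime to six and $M\in\T_r$. Let $N$ be a smooth closed manifold with a simple homotopy equivalence $f:N\to M$ such that $f^*p_1(M)=p_1(N)$. Then $N$ is diffeomorphic to a manifold in $\T_r$.
\end{thm}

Thus every manifold which is simply and tangentially homotopy equivalent to such an $L^{a,b}$ is nonnegatively curved. For souls we obtain the following.

\begin{thm}\label{souls}
Let $M\in\T_r$ and let $E$ be the total space of a complex line bundle over $M$ whose first Chern class generates $H^2(M;\Z)$ modulo torsion.
\begin{itemize}
\item[(i)] Every manifold $\theta\cdot M$ is a soul of a complete metric of nonnegative sectional curvature on $E$.
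\item[(ii)] If $S$ is a soul of such a metric and the projection $S\to M$ is a simple homotopy equivalence, then $S$ is diffeomorphic to some $\theta\cdot M$.
\end{itemize}
For $r=3$ the souls of $E$ are, up to diffeomorphism, exactly the manifolds $\theta\cdot M$.
\end{thm}

This applies to the product of $L^3_r$ with the canonical line bundle over $\C P^1$, the main example of \cite{Ot-11b}. Multiplication with $\C P^{2j}$ induces an isomorphism $L^s_6(\Z/r)\to L^s_{4j+6}(\Z/r)$ \cite[Thm.~9.9]{W-99}, so Theorem \ref{main} also gives examples in every dimension $4j+5$.

\begin{prop}
If $M\in\T_r$, then every manifold in the $L^s_{4j+6}(\Z/r)$-orbit of $M\times\C P^{2j}$ admits a metric of nonnegative sectional curvature.
\end{prop}

All of this rests on a realisation theorem for the $\rho$-invariant of Atiyah and Singer \cite{AS-68}. Put $e(x)=\exp(2\pi i x)$. For a closed oriented 5-manifold $N$ with a map to $B\Z/r$ we use the Fourier coefficients
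\[\rho_k(N)=\frac1r\sum_{g\in\Z/r\setminus\{0\}}e(-kg/r)\,\rho(g,N),\qquad \rho(N)=(\rho_1(N),\dots,\rho_d(N)).\]
Since $\rho_{-k}=-\rho_k$, the vector $\rho(N)\in\Q^d$ contains all the information. Modulo $\Z^d$ it is an invariant of oriented bordism over $B\Z/r$.

\begin{thm}\label{real}
Let $M\in\T_r$ and $n\in\Z^d$. Then there are $M'\in\T_r$ and an orientation preserving simple homotopy equivalence $M'\to M$ such that $\rho(M')=\rho(M)+4n$, where the equivalence is used to identify the fundamental groups.
\end{thm}

A homeomorphism preserves $\rho$ up to the signed permutations coming from automorphisms of $\Z/r$ \cite[14B]{W-99}. So each homeomorphism type accounts for at most $r-1$ of the vectors $n$.

\medskip\noindent Plan of the paper and relation to earlier work:

\medskip\noindent\textit{Souls of codimension two.} Section 2 deduces Theorem \ref{souls} from the topological results. The use of the $\pi$-$\pi$ theorem there is taken from \cite{BKS2,Ot-11b}. Belegradek, Kwasik and Schultz \cite{BKS1} had observed that infinitely many souls of small codimension would result if the manifolds produced by the Wall group were nonnegatively curved. Infinitely many positively curved souls in $L^{r,r}\times\R^3$ were recently announced in \cite{GD-26}.

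\medskip\noindent\textit{Topological classification.} Section 3 reduces Theorems \ref{main} and \ref{tang} to Theorem \ref{real}. It contains a variant of the classification \cite[Theorem 4]{Ot-11b} which is valid for all of $\T_r$. The closest precedents for Theorem \ref{tang} are the nonnegatively curved metrics on all homotopy $\R P^5$'s \cite{GZ-00} and on all homotopy 7-spheres \cite{GKS-20}. In both cases only finitely many manifolds are involved.

\medskip\noindent\textit{The $\rho$-invariant and Siegel units.} In Section 4 we prove Theorem \ref{real}. We move one isotropy circle of $M$ by an element $\gamma$ of a congruence subgroup of $SL_2(\Z)$. The simple homotopy type stays fixed, and $\rho$ changes by four times the winding numbers of $d$ modular units along $\gamma$. These numbers can be prescribed because no nontrivial product of the units is a proper power. The link between signature defects, Dedekind sums and modular functions is classical, see \cite{A-87,Sc-93}, and the method of detecting powers by bounded denominators is due to Kubert and Lang \cite[Ch.~4]{KL-81}.

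\medskip\noindent We do not settle Ottenburger's question for lens spaces or for groups of even order.

\section{Souls of codimension two}

\begin{lem}\label{metric}
Let $N\in\T_r$. The total space of a complex line bundle over $N$ whose first Chern class has infinite order admits a complete metric of nonnegative sectional curvature with the zero section as a soul.
\end{lem}
\textbf{Proof.} Write $N=(S^3\times S^3)/\Gamma$. As $S^3\times S^3$ is 2-connected, $H^2(N;\Z)$ is the character group of $\Gamma$. So the total space is $(S^3\times S^3\times\C)/\Gamma$, and the quotient metric has nonnegative curvature. The rays starting at the zero section are radial in the coordinate $\zeta\in\C$. Since $\Gamma$ acts on $\C$ through all rotations, each of them has Busemann function $|\zeta|$. Hence the zero section is a soul.\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{souls}.} (i) Let $\xi$ be the line bundle, $N=\theta\cdot M$, and $f:N\to M$ a simple homotopy equivalence with trivial normal invariant. The induced map of disc bundles $D(f^*\xi)\to D(\xi)$ is a simple homotopy equivalence of pairs with trivial normal invariant. The class $c_1(\xi)$ maps $\pi_2(M)\cong\Z$ isomorphically to $\Z$, so $\pi_1(\partial D(\xi))\to\pi_1(D(\xi))$ is an isomorphism. By the $\pi$-$\pi$ theorem \cite[Thm.~3.3]{W-99} the two disc bundles are diffeomorphic. Now apply Theorem \ref{main} and Lemma \ref{metric} to $N$.

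(ii) The manifold $S$ is homotopy equivalent to $M$ and so has dimension five. It and its normal bundle are orientable because $r$ is odd. With suitable orientations, $S$ and $M$ are dual to the same generator of $H^2_c(E;\Z)\cong\Z$. Since $MSO(2)=K(\Z,2)$, they are bordant in $E\times[0,1]$, hence over $B\Z/r$. Thus $\rho(S)-\rho(M)\in\Z^d$, and Proposition \ref{surg} below applies.

The last assertion follows because $\mathrm{Wh}(\Z/3)=0$.\hfill$\square$

\section{Topological classification}

We first describe $\T_r$ by lattice data. Let $\Lambda\cong\Z^3$ be an oriented lattice and $T=\Lambda_\R/\Lambda$. A quadruple $v=(v_1,v_2;v_3,v_4)$ spanning $\Lambda_\R$ is \textit{admissible} if each pair $(v_i,v_j)$ with $i\in\{1,2\}$, $j\in\{3,4\}$ is part of a basis of $\Lambda$. Let $\Gamma$ be the kernel of the map $T^4\to T$, $t\mapsto\sum t_jv_j$. Admissibility says precisely that $\Gamma$ acts freely on $S^3\times S^3$, and we put
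\[M(v)=(S^3\times S^3)/\Gamma,\qquad \Lambda_0=\langle v_1,v_2,v_3,v_4\rangle,\qquad \pi=\pi_1M(v)=\Lambda/\Lambda_0 .\]
The group $\pi$ is cyclic, and $\T_r$ consists of the $M(v)$ with $|\pi|=r$. The torus $T$ acts on $M(v)$ with orbit space a square. We orient $M(v)$ by the coordinates $(|z_1|^2,|z_4|^2)$ on the square and by the orientation of $T$. We shall use the following facts.
\begin{itemize}
\item[i)] The identity component $\Gamma^0$ is a circle with weights $a_1,\dots,a_4$, where $\sum a_jv_j=0$. As it acts freely, $\gcd(a_1a_2,a_3a_4)=1$.
\item[ii)] The universal cover $\widetilde M=(S^3\times S^3)/\Gamma^0$ has $H_2\cong\Z$ and $w_2=\sum a_j \bmod 2$. By \cite{Ba-65} it is the $S^3$-bundle over $S^2$ determined by $w_2$.
\item[iii)] The group $\pi$ acts on $\widetilde M$ as a subgroup of the torus $\widetilde T=\Lambda_\R/\Lambda_0$. Hence it acts trivially on homology and on the higher homotopy groups.
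\end{itemize}

\begin{prop}\label{surg}
Let $M\in\T_r$.
\begin{itemize}
\item[(i)] Let $f:N\to M$ be an orientation preserving simple homotopy equivalence. Suppose that $\rho(N)-\rho(M)\in\Z^d$, or that $3\nmid r$ and $f^*p_1(M)=p_1(N)$. Then $N$ is diffeomorphic to some $\theta\cdot M$, compatibly with the orientations and fundamental groups.
\item[(ii)] The vector $\rho(\theta\cdot M)-\rho(M)$ lies in $4\Z^d$ and determines $\theta\cdot M$ up to diffeomorphism.
\end{itemize}
\end{prop}
\textbf{Proof.} (i) The homotopy groups of $G/O$ in degrees $1,\dots,5$ are $0,\Z/2,0,\Z,0$. So there is an exact sequence
\[H^4(M;\Z)\to[M,G/O]\to H^2(M;\Z/2)\cong\Z/2 .\]
Choose $\alpha:S^3\to M$ generating $H_3(M;\Z/2)$. Pinching off a 5-sphere and mapping it by $\alpha\circ\eta^2$ defines a self-equivalence of $M$. It is the identity on the cellular chains of $\widetilde M$, hence simple. Every vector bundle over $S^3$ is trivial, so by \cite[Thm.~7.3]{MTW-80} its normal invariant has as image in $H^2(M;\Z/2)$ the Poincar\'e dual of $\alpha$. After composing $f$ with this map if necessary, we may assume that the normal invariant of $f$ comes from a class in $H^4(M;\Z)$ \cite[Cor.~2.6]{MTW-80}. Let $g\in H_1(M)=\Z/r$ be the dual of that class.

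Such a normal invariant is obtained by collapsing $M$ onto the normal 4-sphere of a circle representing $g$ and composing with a generator of $\pi_4(G/O)$. Its domain arises from $M$ by replacing $S^1\times D^4$ with $S^1\times(Q\setminus D^4)$, where $Q$ is almost parallelisable of signature $\pm16$. Thus $N$ is bordant over $B\pi$ to $M\sqcup(S^1\times Q)$. Let $\saw{x}$ be the sawtooth function, equal to $x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$ and to $0$ on $\Z$. The circle has $\rho_k=\pm2\saw{kg/r}$, so
\[\rho_k(N)-\rho_k(M)\equiv\pm32\saw{kg/r}\bmod\Z .\]
Moreover the two Pontrjagin classes differ by $\pm48$ times the dual of $g$. Either hypothesis therefore gives $g=0$. The normal invariant is then trivial, and (i) follows from the surgery exact sequence.

(ii) Up to sign, the vector is the multisignature of $\theta$. For a cyclic group of odd order the multisignature on $L^s_6$ is divisible by four, and its kernel is $L_6(\{1\})\cong\Z/2$ \cite[Thm.~13A.4]{W-99}. The kernel acts by connected sum with homotopy 5-spheres, hence trivially.\hfill$\square$

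\medskip\noindent\textbf{Proof of Theorems \ref{main} and \ref{tang}, assuming Theorem \ref{real}.} By Proposition \ref{surg}(ii) and Theorem \ref{real} there is $M'\in\T_r$, simply homotopy equivalent to $M$, with $\rho(M')=\rho(\theta\cdot M)$. By (i) we have $M'\cong\theta'\cdot M$ for some $\theta'$, and by (ii) this is diffeomorphic to $\theta\cdot M$. This proves Theorem \ref{main}. Theorem \ref{tang} follows from it and from (i).\hfill$\square$

\medskip The homotopy equivalences in Theorem \ref{real} will come from the next result.

\begin{prop}\label{cong}
Let $M=M(v)\in\T_r$. Let $v'=(v_1,v_2;v_3',v_4)$ be admissible, with $v_3'-v_3\in2r\langle v_1,v_2,v_4\rangle$. Then $v'$ also generates $\Lambda_0$, and there is an orientation preserving simple homotopy equivalence $f:M'=M(v')\to M$ which induces the identity on $\pi$.
\end{prop}
\textbf{Proof.} The first assertion is clear. Write $v_3'=v_3+\sum_{j\neq3}c_jv_j$ and $c_3=0$. The automorphism $t_j\mapsto t_j+c_jt_3$ of $T^4$ has determinant one and identifies $\Gamma'$ with $\Gamma$. So if $\Gamma$ acts on $\C^4$ by the characters $\omega_j\in H^2(B\Gamma;\Z)$, then $M'$ is the quotient for the characters $\omega_j'=\omega_j-c_j\omega_3$. They are congruent to the $\omega_j$ modulo $2r$.

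\textit{Postnikov stages.} Up to homotopy $M$ is an $S^3\times S^3$-bundle over $B\Gamma$. Its third Postnikov stage $X$ is the homotopy fibre of
\[\epsilon=(\omega_1\omega_2,\omega_3\omega_4):B\Gamma\to K(\Z^2,4).\]
Let $z\in H^2(B\Gamma;\Z)$ restrict to the positive generator on $\Gamma^0$. Then $\epsilon=\bar\epsilon z^2+\epsilon_0$, where $\bar\epsilon=(a_1a_2,a_3a_4)$ is primitive and $r\epsilon_0=0$. For $M'$ we have $\epsilon_0'=\epsilon_0$ and $\bar\epsilon'\equiv\bar\epsilon\bmod r$. Hence there is $A\in SL_2(\Z)$ with $A\equiv1\bmod r$ and $A\bar\epsilon'=\bar\epsilon$. It satisfies $A\epsilon'=\epsilon$, and so yields a map $\varphi:M'\to X$ over $B\Gamma$ which induces $A$ on $\pi_3=\Z^2$. The only obstruction to lifting $\varphi$ to $M$ lies in $H^5(M';\pi_4M)$. Since $\pi_4M=(\Z/2)^2$ and $r$ is odd, it is enough that it vanishes on $\widetilde M'$.

\textit{The obstruction.} By ii) there is a homotopy equivalence $\widetilde M'\to\widetilde M$. Composing with complex conjugation if necessary, we may assume that it preserves $z$. It then induces a matrix $A_0$ on $\pi_3$ with $A_0\bar\epsilon'=\bar\epsilon$. Also by ii),
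\[\widetilde M\simeq(S^2\vee S^3)\cup_\beta D^5,\qquad\beta=[\iota_2,\iota_3]+w_2\,\iota_3\eta .\]
The group $\pi_3(\widetilde M)$ has the basis $\iota_2\eta=\pm\bar\epsilon$ and $\iota_3$. Thus $AA_0^{-1}$ fixes $\iota_2\eta$ and sends $\iota_3$ to $\pm\iota_3+l\,\iota_2\eta$ for some $l$. We are free to compose $A$ with $\iota_3\mapsto\iota_3+r\,\iota_2\eta$, so we may take $l$ even. The corresponding self-map of $S^2\vee S^3$ then sends $\beta$ to $\pm\beta$, because $\pi_4(S^2)$ and $\pi_4(S^3)$ have order two. It extends to a self-equivalence of $\widetilde M$.

Hence $A$ is induced by a homotopy equivalence $\widetilde M'\to\widetilde M$ preserving $z$. The resulting map $\widetilde M'\to\widetilde X$ differs from $\widetilde\varphi$ by an element of $H^3(\widetilde M';\Z^2)=\mathrm{Hom}(H_3\widetilde M',\Z^2)$. This element is zero, since both maps induce $A$ on $\pi_3$ and the Hurewicz map is onto. So the obstruction vanishes and $\varphi$ lifts to $f:M'\to M$.

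The map $f$ is bijective on $\pi_1$, $\pi_2$ and $\pi_3$. So $\widetilde f$ is bijective on $H_2$ and $H_3$. It is covered by a map of circle bundles $S^3\times S^3\to S^3\times S^3$ of degree $\det A=1$. Therefore $f$ is an orientation preserving homotopy equivalence.

\textit{Torsion.} We compute the Reidemeister torsion \cite[\S12]{M-66} in $\Q[\pi]/(\Sigma)$, where $\Sigma$ is the sum of the group elements. Filter $M$ by the skeleta of the square. The fundamental group of each $T$-orbit maps onto $\pi$, so the torsion is a product of contributions of the orbits. An orbit of dimension at least two contributes $1$, as it is the product of a circle generating $\pi$ with a space of Euler characteristic zero over which the covering is trivial. The circle orbit over the corner $(i,j)$ contributes $g_{ij}-1$, where $g_{ij}\in\pi$ is the class of any $y\in\Lambda$ with $\det(v_i,v_j,y)\equiv1\bmod r$. These classes are the same for $v$ and $v'$. So $M$ and $M'$ have the same torsion modulo $\pm\pi$. Finally $\mathrm{Wh}(\pi)=\Z[\pi]^\times/\pm\pi$ embeds in the units of $\Q[\pi]/(\Sigma)$ modulo $\pm\pi$. Hence $f$ is simple.\hfill$\square$

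\section{The $\rho$-invariant and Siegel units}

Let $P$ be an oriented lattice of rank two and $\mathfrak H$ the space of compatible complex structures on $P_\R$. An oriented basis $(b_1,b_2)$ identifies $\mathfrak H$ with the upper half plane by $\tau=b_2/b_1$. The cusps are the rational lines in $P_\R$, and $i\infty$ is the line through $b_1$. We write $q^a=e(a\tau)$.

Let $L\subset P_\Q$ be a lattice with oriented basis $(b_1,b_2)$, and let $x:L\to\Q/\Z$ be a nonzero character. Put $x_j=x(b_j)\in[0,1)$ and $B_2(y)=y^2-y+\frac16$. The \textit{Siegel unit} of $(L,x)$ is
\begin{equation}\label{siegel}
g_{L,x}=q^{B_2(x_1)/2}\prod_{n\geq0}\bigl(1-q^{n+x_1}e(-x_2)\bigr)\prod_{n\geq1}\bigl(1-q^{n-x_1}e(x_2)\bigr).
\end{equation}
Up to a constant factor it does not depend on the basis and does not change when $x$ is replaced by $-x$. It has no zeros on $\mathfrak H$ and is a modular function for a congruence subgroup \cite[Ch.~2, 3]{KL-81}. We need two further known properties; for the second compare \cite{Br-16}.

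\begin{lem}\label{period}
\begin{itemize}
\item[(i)] If $L\subset L'$, then $g_{L,x}$ is a constant multiple of the product of the $g_{L',x'}$ over all extensions $x'$ of $x$.
\item[(ii)] Along the geodesic from the cusp $b_1$ to the cusp $b_2$, the argument of $g_{L,x}$ changes by $2\pi\saw{x_1}\saw{x_2}$.
\end{itemize}
\end{lem}
\textbf{Proof.} For (i), the elementary divisor theorem reduces us to the cases $L'=\langle b_1/n,b_2\rangle$ and $L'=\langle b_1,b_2/n\rangle$. Both are immediate from (\ref{siegel}). In (ii), $q$ runs through $(0,1)$. If $x_1=0$ the argument is constant. Otherwise it equals
\[\sum_{n\geq1}\frac{\sin(2\pi nx_2)}{n}\cdot\frac{q^{nx_1}-q^{n(1-x_1)}}{1-q^n}.\]
The second factor is bounded and monotone in $n$, so Abel's test allows us to take limits termwise. The limits for $q\to0$ and $q\to1$ are $0$ and $(1-2x_1)(-\pi\saw{x_2})$.\hfill$\square$

\medskip Let $SL(P,\nu)$ be the principal congruence subgroup of level $\nu$. If $g$ is a holomorphic function on $\mathfrak H$ without zeros which is invariant under this group, its \textit{winding numbers}
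\[w(g,\gamma)=\frac1{2\pi}\int_{\tau}^{\gamma\tau}d\arg g\]
are independent of $\tau$ and define a homomorphism $SL(P,\nu)\to\Z$.

Let $p\in P_\Q/P$ have order $h$, where $r$ divides $h$. For $0\neq s\in\frac1h\Z/\Z$, let $g_{p,s}$ be the Siegel unit of the lattice $P+\Z p$ and the character which is zero on $P$ and has the value $s$ on $p$. Put
\[V_{p,k}=\prod_{k/r\,\leq\, s\,<\,1-k/r}g_{p,s}\qquad(k=1,\dots,d).\]

\begin{prop}\label{onto}
There is an integer $m_0=m_0(r)$ with the following property. Let $p_1,p_2\in P_\Q/P$ have orders $r$ and $mr$, where $m\geq m_0$. Let $SL(P,\nu)$ fix all the functions $g_{p_i,s}$. Then the homomorphism
\[SL(P,\nu)\to\Z^d,\qquad\gamma\mapsto\bigl(w(V_{p_2,k}/V_{p_1,k},\gamma)\bigr)_{k=1,\dots,d}\]
is onto.
\end{prop}
\textbf{Proof.} The \textit{reduced expansion} of a function is its $q$-expansion divided by the leading term. We call a series \textit{integral} if its coefficients are algebraic integers. Rational powers of series with constant term $1$ are formed with the binomial series.

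\textit{Choice of $m_0$.} Use the coordinate $q$ of an oriented basis of $P$. The reduced expansions $F_1,\dots,F_d$ of $V_{p_1,1},\dots,V_{p_1,d}$ are integral series in $q^{1/r}$ over a cyclotomic field. They depend only on the coordinates of $p_1$ modulo $\Z^2$, so for given $r$ there are finitely many such tuples. Fix one of them. For $n\in\Q^d$ put $F^n=\prod F_k^{n_k}$. The sets
\[A_j=\{n\in\Q^d\mid F^n\text{ is integral modulo }q^j\}\]
form a decreasing chain of groups containing $\Z^d$. Let $K$ be the kernel of the linear map $n\mapsto q\frac{d}{dq}\log F^n$. For large $j$ the truncation of this map modulo $q^j$ also has kernel $K$, and it embeds $A_j/K$ in a finitely generated group. Then $A_j/(K+\Z^d)$ is finite, so the chain becomes stationary. Hence there is $m_0$ such that, for each of the tuples, $F^n$ is integral as soon as it is integral modulo $q^{m_0}$.

\textit{Surjectivity.} Suppose that the homomorphism is not onto. Then there are a prime $\ell$ and a vector $n\in\frac1\ell\Z^d\setminus\Z^d$ such that all winding numbers of $U=\prod_k(V_{p_2,k}/V_{p_1,k})^{\ell n_k}$ are divisible by $\ell$. A holomorphic $\ell$-th root of $U$ is then a modular function for $SL(P,\nu)$.

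Choose the basis $(b_1,b_2)$ of $P$ so that $p_2=b_1/mr$ modulo $P$. This is possible because $SL_2(\Z)\to SL_2(\Z/mr)$ is onto. By (\ref{siegel}) the reduced expansion of $g_{p_2,j/mr}$, $0<j<mr$, is
\[\prod_{l\geq0}(1-q^{lmr+j})\prod_{l\geq1}(1-q^{lmr-j}).\]
So the reduced expansion $H_k$ of $V_{p_2,k}$ is integral and satisfies
\begin{equation}\label{lead}
H_k=1-q^{km}+O(q^{km+1}).
\end{equation}
The root of $U$ has the reduced expansion $H^nF^{-n}$, with coefficients in a cyclotomic field. Multiplication by a power of the discriminant turns the root into a cusp form. Cusp forms for a principal congruence subgroup have a basis with integral expansions \cite[Thm.~3.52]{Sh-71}. Hence $H^nF^{-n}$ has bounded denominators. Its $\ell$-th power is integral, so by Gauss' lemma it is integral itself.

By (\ref{lead}) we have $H^n\equiv1\bmod q^m$. Thus $F^n$ is integral modulo $q^m$, hence integral, and so $H^n$ is integral. Let $k$ be minimal with $n_k\notin\Z$. Then $\prod_{j\geq k}H_j^{n_j}$ is integral. But its coefficient of $q^{km}$ is $-n_k$, a contradiction.\hfill$\square$

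\medskip\noindent\textbf{Proof of Theorem \ref{real}.} Write $M=M(v)$. The statement is not affected by reversing the orientation of $M$ or by changing the identification $\pi\cong\Z/r$.

\textit{Step 1: the manifolds $M'$.} If $a_3a_4=0$, then $a_1,a_2=\pm1$ by i). So after exchanging the two spheres if necessary, we may assume $a_3a_4\neq0$. This means that $v_1,v_2,v_3$ are linearly independent, and so are $v_1,v_2,v_4$.

Choose a basis $(v_3,v_1,y)$ of $\Lambda$. Then $\Lambda_0=\langle v_3,v_1,ry\rangle$, and $v_2\equiv\alpha v_1+r\beta y\bmod v_3$ with $\beta\neq0$. Define $h:\Lambda\to\Z$ by $h(v_3)=0$, $h(v_1)=r$ and $h(y)=j$, where $j$ is large and coprime to $r$. The map $h$ is onto and $h^{-1}(r\Z)=\Lambda_0$. We use it to identify $\pi$ with $\Z/r$. Replacing $v_2$ by $-v_2$ conjugates one coordinate and does not change $M$. So we may assume that
\[h_1:=h(v_1)=r,\qquad h_2:=h(v_2)=mr,\qquad m\geq m_0 .\]
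Let $P=\ker h\subset\Lambda_0$. Choose $y_0\in\Lambda$ with $h(y_0)=1$ and put $p_i=y_0-v_i/h_i\in P_\Q$. Projection along $v_i$ identifies $\Lambda/\Z v_i$ with $\Lambda_i=P+\Z p_i$, and $p_i$ has order $h_i$ modulo $P$.

Choose $\nu$ divisible by $h_1h_2$ such that $\nu\Lambda\subset2r\langle v_1,v_2,v_4\rangle$ and such that $SL(P,\nu)$ fixes all $g_{p_i,s}$. For $\gamma\in SL(P,\nu)$ put
\[u=v_3,\qquad u'=\gamma u,\qquad M'=M(v_1,v_2;u',v_4).\]
Since $\gamma$ preserves $\Lambda_i$, the vector $u'$ is primitive in $\Lambda_i$. So the new quadruple is admissible. Proposition \ref{cong} gives an orientation preserving simple homotopy equivalence $M'\to M$ which is the identity on $\pi$. We shall prove that, whenever $u$ and $u'$ are linearly independent,
\begin{equation}\label{var}
\rho_k(M')-\rho_k(M)=\pm4\,w(V_{p_2,k}/V_{p_1,k},\gamma),
\end{equation}
with a sign independent of $k$ and $\gamma$. Independence of $u$ and $u'$ can be achieved by multiplying $\gamma$ with a commutator, which does not change the winding numbers. So (\ref{var}) and Proposition \ref{onto} imply the theorem.

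\textit{Step 2: an orbifold bordism.} Let $Z\subset\C^5$ be given by
\[|z_1|^2+|z_2|^2=1,\qquad|z_3|^2+|z_3'|^2+2|z_4|^2=3,\qquad-1\leq|z_3|^2-|z_3'|^2\leq1 .\]
The vectors $v_1,v_2,u,u',v_4$ define a map $T^5\to\widetilde T$. Let $W$ be the quotient of $Z$ by its kernel. The vectors which belong to simultaneously vanishing coordinates form a subset of some $\{v_i,v_4\}$ or $\{v_i,u,u'\}$ with $i\in\{1,2\}$. They are independent, so $W$ is a compact 6-dimensional orbifold with an action of $\widetilde T$. Each component of $\partial Z$ is a product $S^3\times S^3\times S^1$, and $\partial W=\widetilde M'\sqcup-\widetilde M$ for a suitable orientation.

The isotropy groups of $\widetilde T$ are the subtori spanned by those subsets. The planes spanned by $(v_i,v_4)$, $(v_i,u)$, $(v_i,u')$ and $(u,u')$ meet $\Lambda$ only inside $\Lambda_0$. For the last plane this holds because $P\subset\Lambda_0$. So a nonzero $g\in\pi$ has just two fixed points, namely the points $o_i$ where $z_i=z_3=z_3'=0$. Put
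\[G_i=\Lambda/\langle v_i,u,u'\rangle,\qquad G_i^0=\Lambda_0/\langle v_i,u,u'\rangle .\]
An element $\lambda=\lambda_1v_i+\lambda_2u+\lambda_3u'$ of $G_i$ acts on $\C^3$ with eigenvalues $e(\lambda_j)$, and near $o_i$ the orbifold is $\C^3/G_i^0$. Let $\varepsilon=\pm1$ be the orientation of the basis $(u,u')$ of $P_\R$. The complex orientation at $o_i$ differs from that of $W$ by $(-1)^i\varepsilon$, up to a fixed sign. Indeed $h_1$ and $h_2$ are both positive, while $|z_2|^2=1-|z_1|^2$.

The equivariant signature of $W$ vanishes, because $\pi$ acts through a connected group and $\dim W=6$. Close up a multiple of $W$ by manifolds with free $\pi$-action, and apply Novikov additivity and the $G$-signature theorem for orbifolds \cite{K-81,V-96}. By that theorem an isolated fixed point contributes the average, over the lifts of $g$ to a chart, of the usual expression $\pm\prod_j c(\lambda_j)$. Here $c(x)=(1+e(x))/(1-e(x))$, and we set $c(x)=0$ for $x\in\Z$. Taking Fourier coefficients and writing $t=k/r$, we get
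\begin{equation}\label{fix}
\begin{gathered}
\rho_k(M')-\rho_k(M)=\pm\varepsilon(\Phi_2-\Phi_1),\\
\Phi_i=\frac1{|G_i|}\sum_{\lambda\in G_i}e(-t\,h(\lambda))\,c(\lambda_1)c(\lambda_2)c(\lambda_3).
\end{gathered}
\end{equation}
The terms with $\lambda\in G_i^0$ could be included since they cancel under $\lambda\mapsto-\lambda$.

\textit{Step 3: Dedekind sums.} Let $R$ be a common multiple of $|G_1|$ and $|G_2|$. For $x\in\frac1R\Z$ one has $c(x)=-2\sum_{l\bmod R}\saw{l/R}\,e(lx)$. Orthogonality of characters gives
\[\Phi_i=-8\sum_\psi\saw{\psi(v_i)/R}\,\saw{\psi(u)/R}\,\saw{\psi(u')/R}.\]
Here $\psi$ runs through $th+\mathrm{Hom}(\Lambda,\Z)$, and two such functionals are identified if their values on $v_i,u,u'$ agree modulo $R$.

Fix the restriction of $\psi$ to $P$, which is integral, and let $s=\psi(p_i)\bmod\Z$. Since $v_i=h_i(y_0-p_i)$, the value $\psi(v_i)$ runs through $h_i(t-s+\Z)$ modulo $R$. The sum of the first factor over these values is $\saw{t-s}$. Hence
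\[\Phi_i=-8\sum_{s\in\frac1{h_i}\Z/\Z}\saw{t-s}\,D_i(s),\qquad D_i(s)=\sum_{x}\saw{x(u/R)}\,\saw{x(u'/R)},\]
where $x$ runs through the characters of $\frac1R\langle u,u'\rangle$ which vanish on $P$ and have the value $s$ on $p_i$. The sum $D=\sum_sD_i(s)$ extends over all characters vanishing on $P$, so it does not depend on $i$. We obtain
\begin{equation}\label{ded}
\Phi_i=-8\saw{t}D-8\sum_{s\neq0}\bigl(\saw{t-s}-\saw{t}\bigr)D_i(s).
\end{equation}

\textit{Step 4: winding numbers.} Let $C$ be the geodesic from the cusp $u$ to the cusp $u'$. Apply Lemma \ref{period} to the lattice $\frac1R\langle u,u'\rangle\supset\Lambda_i$ with the oriented basis $(u/R,\varepsilon u'/R)$. For $s\neq0$ this gives
\[\varepsilon D_i(s)=\frac1{2\pi}\int_Cd\arg g_{p_i,s}.\]
Let $\tau$ be the coordinate of an oriented basis $(u,b)$ of $P$. Both $C$ and $\gamma^{-1}C$ are vertical lines in this coordinate. Let $\kappa$ be the real part on $\gamma^{-1}C$ minus the real part on $C$. The vector $u$ is primitive in $\Lambda_i$, so $\Lambda_i$ has a basis $(u,b_i)$ whose coordinate is $\tau/h_i$ plus a constant. The character defining $g_{p_i,s}$ vanishes on $u$. By (\ref{siegel}), $g_{p_i,s}$ is therefore asymptotic to a constant multiple of $e(\tau/12h_i)$ at the cusp $u$.

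Take points $\tau_0,\tau_1\in C$ which tend to the cusps $u$ and $u'$. The integral from $\tau_0$ to $\tau_1$ is the integral from $\tau_0$ to $\gamma\tau_0$ plus the integral from $\tau_0$ to $\gamma^{-1}\tau_1$. In the limit,
\[\varepsilon D_i(s)=w(g_{p_i,s},\gamma)+\frac{\kappa}{12h_i}.\]
We insert this in (\ref{ded}). Since $\sum_s\saw{t-s}=\saw{h_it}=0$, we have $\sum_{s\neq0}(\saw{t-s}-\saw t)=-h_i\saw t$. So the terms with $\kappa$ add up to a quantity independent of $i$.

The winding number $w(g_{p_i,s},\gamma)$ is even in $s$. For $0<t<\frac12$ and $0<s<1$,
\[\saw{t-s}+\saw{t+s}-2\saw{t}=\begin{cases}1&\text{if }t<s<1-t,\\ \frac12&\text{if }s=t\text{ or }s=1-t,\\ 0&\text{otherwise.}\end{cases}\]
Therefore $\varepsilon\Phi_i=-4\,w(V_{p_i,k},\gamma)$ up to a summand independent of $i$. Together with (\ref{fix}) this proves (\ref{var}).\hfill$\square$

\bigskip The construction needs the fourth isotropy circle. A lens space has only three, and moving one of them changes the fundamental group. This leaves the following case of Ottenburger's question.

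\begin{quest}
Let $L$ be a 5-dimensional lens space with fundamental group $\Z/r$. Does every manifold $\theta\cdot L$ admit a metric of nonnegative sectional curvature?
\end{quest}

Theorem \ref{tang} answers \cite[Question 21]{Ot-11b} for tangential equivalences only.

\begin{quest}
Does Theorem \ref{tang} remain true without the condition on $p_1$, if one asks only for a metric of nonnegative sectional curvature on $N$?
\end{quest}

\end{document}
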